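\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dP}{{\mathbb P}}
\newcommand{\dC}{{\mathbb C}}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Surfaces with Many Real Cusps and Real $A_j$-Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14J17, 14P25}
\keywords{many cusps, many singularities, real algebraic surfaces, real rational functions}

\begin{abstract}
For all $j\ge2$ and all $d>j$ we construct a real surface of degree $d$ in
projective three-space whose singular points are all real and of type $A_j$.
Their number is asymptotically at least
$\bigl(\frac1{2(j+1)}+\frac{j}{2(j+1)^3}\bigr)d^3$, which is more than three
quarters of Miyaoka's upper bound for complex surfaces.
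For cusps we get $\frac{11}{54}d^3$, against $\frac16d^3$ from Rohn's
construction.
For $j\ge5$ our real surfaces also exceed the asymptotic lower bound of Labs
for complex surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

It is a classical problem to find the largest number of singularities of a
given type on a surface of degree $d$ in $\dP^3:=\dP^3(\dC)$, and to decide how
many of them can be real.
We study it for $A_j$-singularities, which have the local equation
$x^2+y^2+z^{j+1}=0$ over $\dC$.
They are called nodes for $j=1$ and cusps for $j=2$.
Let $\mu_{A_j}(d)$ be the largest number of such points on a surface of degree
$d$ with only rational double points.
Let $\mu^{\dR}_{A_j}(d)$ be the corresponding number for real points of real
surfaces.

Miyaoka \cite{Miy} proved that
\begin{equation}\label{eqnMiy}
\mu_{A_j}(d)\le\frac{2(j+1)}{3j(j+2)}\,d(d-1)^2\qquad\text{for }d\ge4.
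\end{equation}
Lower bounds come from examples.
Chmutov \cite{Chm} found surfaces with $\approx\frac5{12}d^3$ nodes, and
Breske, Labs and van Straten \cite{BLS} showed that the same number of nodes
can be reached with all of them real.

For $j\ge2$ the passage to the reals is harder.
The sextic with $35$ cusps of Labs \cite{Labs35} has non-real coefficients.
In \cite{LabsAj}, he gave a sextic with $36$ cusps, and he adapted Chmutov's
method to obtain $\approx\frac{3j+2}{6j(j+1)}d^3$ points of type $A_j$;
see also Escudero's refinements \cite{Esc}.
As Labs points out, the singularities of these surfaces cannot all be real
when $d$ is large.

On the real side, Westenberger \cite{Wes} obtains $\approx\frac1{6j}d^3$ points
by patchworking, and Brugall\'e and Labs \cite{BL} treat solitary points.
More is achieved by Rohn's construction, which subtracts a $(j+1)$-th power
from a product of linear forms (see \cite{BR,Labs35,LabsAj}).
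Carried out with real planes, it gives $\approx\frac1{2(j+1)}d^3$ real
singularities.
For odd $j$, the Chebychev-like polynomials of \cite{LabsAj} combined with
\cite{BLS} give up to $\approx\frac5{12j}d^3$, which is better only for $j=3$.
We know of no larger real lower bounds in the literature.

We also start from surfaces of Rohn's type, but we write them as
$$f(x_1)f(x_2)f(x_3)=1$$
in the symmetric cube $\dP^3$ of the projective line, where $f$ is a rational
function.
The zeros and poles of $f$ give Rohn's singularities, and its other critical
points give about a constant times $d^3$ further ones.
The main step is to build $f$ with enough critical points on three prescribed
levels while keeping all zeros, poles and critical points real.
For every fixed $j\ge2$ this yields
\begin{equation}\label{eqnMain}
\mu^{\dR}_{A_j}(d)\ge c_j\,d^3-O(d^2),\qquad
c_j:=\frac1{2(j+1)}+\frac{\lceil j^2/2\rceil}{j(j+1)^3}.
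\end{equation}
In particular $c_2=\frac{11}{54}$.
The table compares the coefficients of $d^3$, rounded to four places.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
\rule{0pt}{1em}$j$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline\hline
\rule{0pt}{1em}upper bound \cite{Miy} & .2500 & .1778 & .1389 & .1143 & .0972 & .0847\\
\hline
\rule{0pt}{1em}complex, \cite{LabsAj} & .2222 & .1528 & .1167 & .0944 & .0794 & .0685\\
\hline
\rule{0pt}{1em}real, Rohn & .1667 & .1250 & .1000 & .0833 & .0714 & .0625\\
\hline
\rule{0pt}{1em}real, $c_j$ & {\bf .2037} & {\bf .1510} & {\bf .1160} & {\bf .0954} & {\bf .0802} & {\bf .0695}\\
\hline
\end{tabular}
\end{center}

\section{The Surface of a Rational Function}

We identify $\dP^3$ with the space of nonzero binary cubic forms $c$ up to
scalars, and hence with the space of effective divisors $x_1+x_2+x_3$ on
$\dP^1$.
A sum of three real points is a real point of $\dP^3$.
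Evaluation of $c$ at a point $p\in\dP^1$ defines, up to a scalar, a linear form
$\ell_p$ on $\dP^3$.
The forms $\ell_p$ belonging to at most three distinct points are linearly
independent.

Let $f=P/Q$ be a rational function of degree $d\ge1$, where $P$ and $Q$ are
coprime binary forms of degree $d$.
Write $e(p)$ for the local degree of $f$ at $p$.
We define $X_f\subset\dP^3$ by the form of degree $d$
$$F(c):=\Res(c,P)-\Res(c,Q).$$
It is real if $P$ and $Q$ are.
The two product formulas for the resultant give two descriptions of $X_f$.
First, there are nonzero constants $\alpha,\beta$ with
\begin{equation}\label{eqnRohn}
F=\alpha\prod_{f(p)=0}\ell_p^{\,e(p)}-\beta\prod_{f(p)=\infty}\ell_p^{\,e(p)}.
\end{equation}
Second, near a divisor which contains no pole, $F$ is a unit times
\begin{equation}\label{eqnProd}
f(x_1)f(x_2)f(x_3)-1.
\end{equation}
We call a critical point of $f$ \emph{free} if it is neither a zero nor a pole.

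\begin{lemma}\label{lemSing}
Suppose that all zeros of $f$ are simple.
Suppose also that $e(p)=2$ whenever $p,q$ are free critical points, possibly
equal, with $f(p)^2f(q)=1$.
Then the singular points of $X_f$ are exactly the following:
\begin{itemize}
\item[(a)] The divisors $p_1+p_2+p_3$, where $p_1\ne p_2$ are zeros and $p_3$
is a multiple pole. The local equation is $xy=z^{e(p_3)}$.
\item[(b)] The divisors $p_1+p_2+p_3$ of three distinct free critical points
with $f(p_1)f(p_2)f(p_3)=1$.
The local equation is $x^{e(p_1)}+y^{e(p_2)}+z^{e(p_3)}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c\in X_f$.
By (\ref{eqnRohn}), the divisor $c$ contains a zero if and only if it contains
a pole.
Assume first that it contains both.
In an affine chart, the forms $\ell_p$ with $p$ in the support of $c$ are part
of a coordinate system centered at $c$, and all other $\ell_p$ are units.
If the support contains just one zero $p$, then $\ell_p$ occurs in the linear
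part of $F$, so $c$ is a smooth point.
Otherwise $c$ consists of two distinct zeros and one pole $p_3$.
After absorbing the units into one coordinate, the equation becomes
$xy=z^{e(p_3)}$.
This gives (a).

Now assume that $c=\sum n_ip_i$, with distinct $p_i$, contains no zero and no
pole.
Choose a local coordinate $t$ at each $p_i$ in which
$\log(f/f(p_i))=t^{e(p_i)}$.
A divisor close to $c$ has $n_i$ points close to $p_i$.
The elementary symmetric functions of their coordinates, taken for all $i$
together, are local coordinates on $\dP^3$ at $c$.
By Newton's identities we may use the power sums
$s_{i,1},\dots,s_{i,n_i}$ instead.
The power sums $s_{i,k}$ with $k>n_i$ are weighted homogeneous of weight $k$ in
these coordinates, so they have no linear part.
Taking logarithms in (\ref{eqnProd}), we get the local equation
$$\sum_i s_{i,e(p_i)}=0.$$
Thus $c$ is singular if and only if $e(p_i)>n_i$ for all $i$.
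The second hypothesis excludes this for $c=2p+q$ and for $c=3p$.
The case of three distinct points is (b).
\end{proof}

\section{Real Rational Functions from Trees}

Real rational functions with only real critical points are described by the
preimage of the real circle $\dP^1(\dR)$.
This is the \emph{net} of Eremenko and Gabrielov \cite{EG}; see also \cite{SV}.
We use their gluing construction in terms of the dual tree, where the critical
values and the real fibers are easy to read off.

An \emph{arc} is a closed subset of $\dP^1(\dR)$ homeomorphic to $[0,1]$.
An \emph{arc tree} is a finite tree $T$ with an arc assigned to each edge, such
that the arcs of any two edges with a common vertex have disjoint interiors.
For $y\in\dP^1(\dR)$, let $T_y$ be the subgraph consisting of all vertices and
of those edges whose arc has $y$ as an endpoint.

\begin{lemma}\label{lemTree}
For every arc tree $T$ with $d$ vertices there is a real rational function $f$
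of degree $d$ with the following properties:
\begin{itemize}
\item[(i)] All critical points of $f$ are real.
Those over $y\in\dP^1(\dR)$ correspond bijectively to the components of $T_y$
with at least two vertices.
The local degree is the number of vertices of the component.
\item[(ii)] If $y\in\dP^1(\dR)$ is not an interior point of any arc of $T$,
then all points of $f^{-1}(y)$ are real.
\end{itemize}
\end{lemma}

\begin{proof}
For each vertex $u$, take a copy $H_u$ of the closed upper hemisphere of
$\dP^1$.
For each edge $uw$, glue $H_u$ to $H_w$ by the identity along the arc of that
edge.
We claim that the resulting space $D$ is a closed disc in which every $H_u$ is
embedded, and that $\partial D$ is the union over $u$ of the points of
$\partial H_u$ not interior to an arc at $u$.
This follows by induction, adding one leaf $w$ with neighbor $u$ at a time.
Indeed, the interior of the new arc meets no other arc at $u$, and the new arc
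meets the interior of none of them.
So we are gluing two discs along an arc in the boundary of each, and only the
interior of this arc disappears from the boundary.

Color the vertices black and white so that neighbors have different colors.
Define $g\colon D\to\dP^1$ as the identity on the black copies and as complex
conjugation on the white ones.
Let $S$ be the sphere obtained by doubling $D$ along its boundary, and let
$\iota$ be the involution which exchanges the two halves.
Extend $g$ to $S$ by $g\circ\iota=\bar g$.

Then $S$ consists of $2d$ hemispheres.
Of these, $d$ are mapped homeomorphically onto the upper hemisphere of $\dP^1$
and $d$ onto the lower one.
Let $\Sigma$ be the finite set of endpoints of the arcs.
At every point over $\dP^1(\dR)\setminus\Sigma$ exactly two hemispheres meet,
one of each kind.
Hence $g$ is a covering of degree $d$ outside $\Sigma$.
By Riemann's existence theorem, $S$ has a complex structure for which $g$ is
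holomorphic, and then $S\cong\dP^1$.
The involution $\iota$ is antiholomorphic and has fixed points, so it is
complex conjugation in a suitable coordinate.
In this coordinate $g$ is a real rational function $f$, and
$\partial D=\dP^1(\dR)$.

Consider the point of $H_u$ over $y\in\dP^1(\dR)$.
If $y$ is interior to an arc at $u$, then $u$ is an isolated vertex of $T_y$,
and the point lies on two hemispheres and is unramified.
Otherwise the point lies on $\partial D$.
It then belongs to exactly those $H_w$ and $\iota(H_w)$ for which $w$ is in the
component of $u$ in $T_y$.
If this component has $k$ vertices, then $k$ of these hemispheres are mapped to
the upper hemisphere, so the local degree is $k$.
Together with the symmetry $\iota$, this proves (i) and (ii).
\end{proof}

\section{The Surfaces with Many Real Singularities}

Fix $j\ge2$ and $d>j$, and put
$$m:=\Bigl\lfloor\frac d{j+1}\Bigr\rfloor,\qquad
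q:=\Bigl\lfloor\frac{2m-1}j\Bigr\rfloor,\qquad
n_-:=m\Bigl\lceil\frac j2\Bigr\rceil,\qquad
n_+:=m\Bigl\lfloor\frac j2\Bigr\rfloor-1.$$
We look for a function with $m$ poles of order $j+1$, with $q$ points of local
degree $j+1$ over $4$, and with $n_\pm$ simple critical points over
$\pm\frac12$.
These levels are chosen because $(\pm\frac12)^2\cdot4=1$.

We first describe the tree.
Take $m$ paths $L_1,\dots,L_m$, where $L_i$ has the consecutive vertices
$v_{i,0},\dots,v_{i,j}$.
Call the edge $v_{i,1}v_{i,2}$ of this path $E_{2i-1}$.
For $1\le i<m$, join $L_i$ to $L_{i+1}$ by an edge $E_{2i}$ whose endpoints are
$$\begin{cases}v_{i,0}&\text{if }j\mid 2i-1,\\ v_{i,2}&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
\begin{cases}v_{i+1,0}&\text{if }j\mid 2i,\\ v_{i+1,1}&\text{otherwise.}\end{cases}$$
Finally attach $d-m(j+1)$ leaves to $v_{1,0}$.
The result is a tree $T$ with $d$ vertices.
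Since $j$ cannot divide two consecutive integers, no two of the joining edges
meet.
Therefore:
\begin{equation}\label{eqnAdj}
\text{for $k<l$, the edges $E_k$ and $E_l$ meet exactly if $l=k+1$ and $j\nmid k$.}
\end{equation}

Next we assign the arcs; here $-\infty=\infty$ in $\dP^1(\dR)$.
Put $b_k:=4$ for $k\le qj$ and $b_k:=5$ for $k>qj$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
edge & arc\\
\hline\hline
$v_{i,k-1}v_{i,k}$, \ $k$ odd & $[-\infty,-\frac12]$\\
$v_{i,k-1}v_{i,k}$, \ $k\ge4$ even & $[\frac12,\infty]$\\
$E_k$, \ $k$ odd & $[b_k,\infty]$\\
$E_k$, \ $k$ even & $[\frac12,b_k]$\\
edges to the added leaves & pairwise disjoint arcs in $(0,\frac1{100})$\\
\hline
\end{tabular}
\end{center}

This makes $T$ an arc tree.
Indeed, the arcs along each $L_i$ are alternately negative and positive.
So an overlap could only come from a joining edge.
The only other edges with an arc in $[\frac12,\infty]$ which a joining edge
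$E_k$ can meet are $E_{k\pm1}$.
If it meets one of them, then both have the same value of $b$ by
(\ref{eqnAdj}), and their arcs share only this endpoint.

\begin{theorem}\label{thmMain}
Let $j\ge2$ and $d>j$, and let $f$ be the function which Lemma~\ref{lemTree}
associates to $T$.
Then $X_f$ is a real surface of degree $d$ with exactly
\begin{equation}\label{eqnCount}
m\binom d2+q\left(\binom{n_-}2+\binom{n_+}2\right)
\end{equation}
singular points in $\dP^3(\dC)$.
All of them are real and of type $A_j$.
\end{theorem}

\begin{proof}
We read off the fibers of $f$ from Lemma~\ref{lemTree}.
\begin{itemize}
\item No arc contains $0$. So $f$ has $d$ simple zeros, all real.
\item The components of $T_\infty$ are the paths $L_i$ and the added leaves.
So $f$ has $m$ poles of order $j+1$, and its other poles are simple.
\item The graph $T_{-1/2}$ has $\lceil j/2\rceil$ edges in each $L_i$, and no
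two of them meet.
So the critical points over $-\frac12$ are $n_-$ points of local degree $2$.
\item The edges of $T_{1/2}$ are the $m-1$ joining edges and
$\lfloor j/2\rfloor-1$ edges in each $L_i$.
The former involve only vertices $v_{i,k}$ with $k\le2$, the latter only those
with $k\ge3$, and no two of them meet.
So the critical points over $\frac12$ are $n_+$ points of local degree $2$.
\item The edges of $T_4$ are $E_1,\dots,E_{qj}$.
By (\ref{eqnAdj}) they form $q$ components with $j$ edges each.
So the critical points over $4$ are $q$ points of local degree $j+1$.
\item Every other critical value is $5$ or lies in $(0,\frac1{100})$.
\end{itemize}

Suppose that three values of free critical points, repetitions allowed, have
the product $1$.
None of them lies in $(0,\frac1{100})$, because the other two have absolute
value at most $5$.
So they lie in $\{\pm\frac12,4,5\}$, and they must be
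$\frac12,\frac12,4$ or $-\frac12,-\frac12,4$.
In both cases the repeated value carries only critical points of local degree
$2$.
Hence Lemma~\ref{lemSing} applies.

Its case (a) gives $m\binom d2$ points with local equation $xy=z^{j+1}$.
In case (b) we choose one of the $q$ critical points over $4$, together with
two distinct critical points over $-\frac12$ or two over $\frac12$.
The local equation is $x^2+y^2+z^{j+1}=0$.
This gives (\ref{eqnCount}).
All these divisors consist of zeros and critical points of $f$, so they are
real.
\end{proof}

Letting $d$ grow, we obtain the bounds announced in the introduction.

\begin{corollary}\label{corAsy}
For every $j\ge2$,
$$c_j\ \le\ \liminf_{d\to\infty}\frac{\mu^{\dR}_{A_j}(d)}{d^3}
\ \le\ \limsup_{d\to\infty}\frac{\mu_{A_j}(d)}{d^3}
\ \le\ \frac{2(j+1)}{3j(j+2)}\ <\ \frac43\,c_j.$$
In particular, $\mu^{\dR}_{A_j}(d)>\frac34\,\mu_{A_j}(d)$ for all large $d$.
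For $j\ge5$ we have $c_j>\frac{3j+2}{6j(j+1)}$.
\end{corollary}

\begin{proof}
We have $m=\frac d{j+1}+O(1)$, $q=\frac{2m}j+O(1)$ and
$\lceil j/2\rceil^2+\lfloor j/2\rfloor^2=\lceil j^2/2\rceil$.
So (\ref{eqnCount}) equals $c_jd^3+O(d^2)$, which proves (\ref{eqnMain}).
The upper bound is (\ref{eqnMiy}).
Moreover
$$c_j\ge\frac1{2(j+1)}+\frac j{2(j+1)^3}=\frac{j^2+3j+1}{2(j+1)^3}.$$
Thus the strict inequality follows from
$$j(j+2)(j^2+3j+1)-(j+1)^4=j^3+j^2-2j-1>0.$$
Finally, $\frac{3j+2}{6j(j+1)}=\frac1{2(j+1)}+\frac1{3j(j+1)}$, and
$3j^2>2(j+1)^2$ for $j\ge5$.
\end{proof}

For cusps, one more critical point can be put on a useful level.

\begin{theorem}\label{thmCusps}
Let $d\ge3$ and $m=\lfloor d/3\rfloor$.
There is a real surface of degree $d$ whose singular locus consists of exactly
$$m\binom d2+m(m-1)^2=\frac{11}{54}d^3+O(d^2)$$
cusps, all of them real.
\end{theorem}

\begin{proof}
For $j=2$ we have $q=m-1$.
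So $E_{2m-1}$ is the only edge with $b_k=5$, and by (\ref{eqnAdj}) it meets no
other $E_k$.
We may therefore replace its arc by $[\frac12,\infty]$.
There are now $m$ critical points of local degree $2$ over each of
$\pm\frac12$, and the graphs $T_0$, $T_4$ and $T_\infty$ are unchanged.
The proof of Theorem~\ref{thmMain} gives $m\binom d2+2(m-1)\binom m2$ real
cusps and no other singular points.
\end{proof}

For $d=3$ this is the cubic with three cusps.
For $d=9$, $12$ and $15$ we get $120$, $300$ and $605$ real cusps, where Rohn's
construction gives $108$, $264$ and $525$.
Asymptotically, these surfaces reach $\frac{22}{27}$ of Miyaoka's bound.

\section{Concluding Remarks}

The critical points of $f$ can be kept real because we do not try to make all
of them degenerate.
For $j=2$, a real function whose critical points all have local degree $3$
never changes direction along the real line.
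Our function turns at its simple critical points over $\pm\frac12$.
In the equation $f(x_1)f(x_2)f(x_3)=1$ these turning points are put to use,
since they supply the two squares in the local equation of the new
singularities.

Our results fall short of determining any of the maxima.
Theorem~\ref{thmCusps} gives only $32$ cusps for $d=6$, so it does not decide
whether $\mu_{A_2}(6)$ is $36$ or $37$.
For recent progress on quintics, see \cite{BoRi,BRR}.
For $j=2,3,4$, the constant $c_j$ stays below the complex constant of
\cite{LabsAj}, by about $8.3\%$, $1.1\%$ and $0.6\%$.
We do not know for any $j$ whether $\mu^{\dR}_{A_j}(d)/\mu_{A_j}(d)$ tends to
$1$.

\end{document}
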